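# A light-lepton sum rule for $B\to\rho\tau\nu_\tau$ and $B\to\omega\tau\nu_\tau$ in the SM and beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** Predictions for $B\to V\tau\nu$ need a scalar helicity amplitude $H_s$ that light leptons do not probe. We show that the combination $H_0^2-H_+H_-$, which they do probe, reproduces $H_s^2$ at both kinematic endpoints, in the large-energy limit and in the heavy-quark limit. The total semitauonic rate is therefore a weighted count of light-lepton events, with a weight free of hadronic parameters, plus an explicit remainder. With light-cone sum-rule form factors the remainder is 1.0% of the rate for the $\rho$ and 1.3% for the $\omega$. The best previous reweighting leaves 12% to theory. Assigning a 50% uncertainty to the remainder gives the universality ratios $R^*_\rho=1.010\pm0.005$ and $R^*_\omega=1.013\pm0.006$. Their relative theory errors are half and about a third of the smallest published ones. We extend the construction to four-Fermi operators beyond the SM.

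## 1. Introduction

In the Standard Model (SM), the decays $B\to Vl\nu$ with $V=\rho,\omega$ follow from

$$
\mathcal L_{\rm eff}=-\frac{4G_F}{\sqrt2}V_{ub}\,(\bar u\gamma_\mu P_Lb)(\bar l\gamma^\mu P_L\nu)+{\rm h.c.}\tag{1}
$$

We use the form factors $V,A_0,A_1,A_2,A_{12}$ of Refs. [2,3] and abbreviate

$$
f=(m_B+m_V)A_1,\qquad g=\frac{V}{m_B+m_V},\qquad a=\frac{A_2}{m_B+m_V},
$$

$$
P=m_B^2-m_V^2-q^2,\qquad \lambda=P^2-4m_V^2q^2 .
$$

The helicity amplitudes are

$$
H_\pm=f\mp\sqrt\lambda\,g,\qquad
H_0=\frac{Pf-\lambda a}{2m_V\sqrt{q^2}}=\frac{8m_Bm_VA_{12}}{\sqrt{q^2}},\qquad
H_s=\sqrt{\frac{\lambda}{q^2}}\,A_0 .\tag{2}
$$

In this convention $H_+=H_-=H_0$ at zero recoil. The product $H_+H_-$ has the opposite sign in Refs. [1,2].

With $x=m_\tau^2/q^2$, the semitauonic spectrum is

$$
\frac{d\Gamma_\tau}{dq^2}=N(1-x)^2\Big[\Big(1+\frac x2\Big)\big(H_+^2+H_-^2+H_0^2\big)+\frac{3x}{2}H_s^2\Big],\qquad
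N=\frac{G_F^2|V_{ub}|^2c_V^2\,q^2\sqrt\lambda}{192\pi^3m_B^3},\tag{3}
$$

where $c_V$ is the isospin factor. The spectrum for $\ell=e,\mu$, treated as massless, follows by setting $x=0$. QED corrections are omitted, as in Refs. [1,2].

Prim, Bernlochner and Robinson [1,2] fitted the light-cone sum-rule (LCSR) form factors of Ref. [3] together with measured $q^2$ spectra. They predicted $R_V=\Gamma_\tau/\Gamma_\ell$ and the ratio $\hat R_V$, in which the denominator is restricted to $q^2>m_\tau^2$ [4]. The smallest relative errors they quote are 1.5% and 2.7% for $R_\rho$ and $R_\omega$, and 1.0% and 1.8% for $\hat R_\rho$ and $\hat R_\omega$. We know of no more precise predictions.

Isidori and Sumensari [5] proposed weighting the light-lepton spectrum by $(1-x)^2(1+x/2)$. Their ratio $R^{\rm opt}_V$ takes the first term of Eq. (3) from data and leaves the entire $H_s^2$ term to theory. For $B\to D^*$ that term has been obtained from heavy-quark relations and unitarity [6], or from the $\tau$ data themselves [7].

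Linear relations between $A_0$ and other form factors are known in quark models [8], at large recoil [9–11] and in heavy-quark effective theory (HQET) [12]. We build on these. The new element is a single quadratic relation that covers both symmetry limits and is linear in measurable angular moments. It allows most of the $H_s^2$ term to be taken from data as well.

## 2. Data-Theory Sum Rule

### 2.1 A relation for the scalar amplitude

Define

$$
\delta(q^2)=H_s^2-H_0^2+H_+H_- .\tag{4}
$$

We derive the cases in which $\delta$ vanishes or is suppressed.

**Kinematic endpoints.** Regularity of the axial current requires $2m_VA_0=f-Pa$ at $q^2=0$. We may therefore write

$$
2m_VA_0=f-Pa+q^2b,
$$

with $b$ regular throughout the physical region. Two algebraic identities then hold:

$$
\lambda(f-Pa)^2-(Pf-\lambda a)^2=-4m_V^2q^2\,(f^2-\lambda a^2),
$$

$$
(2m_VA_0)^2-(f-Pa)^2=q^2b\,(4m_VA_0-q^2b).
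$$

Inserting them in Eq. (2) and adding $H_+H_-=f^2-\lambda g^2$ gives

$$
\delta=\lambda\Big[a^2-g^2+\frac{b\,(4m_VA_0-q^2b)}{4m_V^2}\Big].\tag{5}
$$

This is exact in QCD. The form factor $f$, which dominates at low recoil, has cancelled between $H_0^2$ and $H_+H_-$, so $\delta$ vanishes at zero recoil. At $q^2\to0$, $\delta$ stays finite while $H_s^2$ and $H_0^2$ grow as $1/q^2$.

**Large energy.** Let $E$ be the energy of $V$ in the $B$ rest frame, and $\Lambda$ a hadronic scale. For $m_B,E\gg\Lambda$ one has $H_+/H_-=O(\Lambda/E)$ and $H_s/H_0=1+O(\alpha_s,\Lambda/E)$ [9–11]. Hence $\delta=0$ in the symmetry limit, whatever the values of the two independent soft form factors.

**Spin factorization.** Let $J^\mu(\epsilon)$ be the matrix element of $\bar u\gamma^\mu(1-\gamma_5)b$, normalized as in Eq. (2). For longitudinal polarization its time-like and longitudinal components are $H_s$ and $H_0$. For linear polarization along $x$ its components are $f$ along $x$ and $\pm i\sqrt\lambda\,g$ along $y$. Minkowski squares taken without complex conjugation therefore give

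$$
\delta=J(\epsilon_L)^2-J(\epsilon_x)^2 .\tag{6}
$$

Now form the $2\times2$ matrix $\hat J=J^0+\vec J\cdot\vec\sigma$, whose determinant is $J^2$. Suppose that

$$
\hat J(\epsilon)=L\,(\vec\epsilon\cdot\vec\sigma)\,R,
$$

where $\vec\epsilon$ is the polarization in the $V$ rest frame and the matrices $L,R$ do not depend on it. Then $J^2=-\det L\det R$ for every real unit vector $\vec\epsilon$, and $\delta=0$.

This form arises if $V$ is a spin triplet of two constituents and either spin is transported by a fixed matrix, with arbitrary dynamics for the other. For a light meson this is a model assumption. It is not used in the numerical results.

**Heavy daughter quark.** Here the suppression can be followed beyond leading order. In the notation of Ref. [12], the axial current is

$$
\sqrt{m_Bm_V}\,\big[h_{A_1}(w+1)\epsilon^{*\mu}-(\epsilon^*\!\cdot v)(h_{A_2}v^\mu+h_{A_3}v'^\mu)\big],
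$$

and $\sqrt\lambda\,g=\sqrt{m_Bm_V(w^2-1)}\,h_V$. Using $(\epsilon_L\cdot v)^2=w^2-1$ in Eq. (6),

$$
\delta=m_Bm_V(w^2-1)\big[h_{A_3}^2+h_{A_2}^2+2w\,h_{A_2}h_{A_3}-2(w+1)h_{A_1}h_{A_2}-h_V^2\big].\tag{7}
$$

This vanishes in the heavy-quark limit, where $h_V=h_{A_1}=h_{A_3}=\xi$ and $h_{A_2}=0$.

To first order the bracket equals $2\xi^2\kappa$, with $\kappa=\hat h_{A_3}-\hat h_V-\hat h_{A_2}$ and $\hat h=h/\xi$. Equation (15) of Ref. [12] gives

$$
\begin{aligned}
\hat h_{A_3}-\hat h_V&=\hat\alpha_s(C_{A_1}+C_{A_3}-C_{V_1})+\varepsilon_c(\hat L_6-\hat L_3),\\
\hat h_{A_2}&=\hat\alpha_sC_{A_2}+\varepsilon_c(\hat L_6+\hat L_3),
\end{aligned}
$$

where $\hat\alpha_s=\alpha_s/\pi$, $\varepsilon_c=\bar\Lambda/2m_c$ and $\hat L_3=4\hat\chi_2$. At leading order $H_s^2=m_Bm_V(w^2-1)(m_B+m_V)^2\xi^2/q^2$, so

$$
\frac{\delta}{H_s^2}=\frac{2\kappa\,q^2}{(m_B+m_V)^2},\qquad
\kappa=\hat\alpha_s(C_{A_1}+C_{A_3}-C_{V_1}-C_{A_2})-8\varepsilon_c\hat\chi_2 .\tag{8}
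$$

All $1/m_b$ terms cancel. So do the large $1/m_c$ terms $\hat L_5$ and $\hat L_6$, and with them the subleading Isgur–Wise function $\eta$. The only first-order power correction is the small chromomagnetic function $\hat\chi_2$.

**Uniqueness.** A quadratic estimate of $H_s^2$ that applies to either quark chirality is symmetric under $H_+\leftrightarrow H_-$. Its general form is

$$
c_1H_0^2+c_2H_+H_-+c_3(H_+^2+H_-^2)+c_4H_0(H_++H_-).
$$

Requiring it to equal $H_0^2$ whenever $H_+=0$, as in the large-energy limit, fixes $c_1=1$ and $c_3=c_4=0$. The heavy-quark limit then fixes $c_2=-1$. Thus $H_0^2-H_+H_-$ is the only such estimate that is exact on both families of amplitudes.

### 2.2 The sum rule

Let $\theta$ be the lepton helicity angle. Let $\chi$ be the azimuthal angle, about the recoil axis, between the lepton and the spin analyser of $V$. The analyser is the pion direction for $\rho\to\pi\pi$ and the normal to the decay plane for $\omega\to3\pi$. After integration over its polar angle, the light-lepton distribution is [13]

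$$
\frac{d\Gamma_\ell}{dq^2\,d\cos\theta\,d\chi}=\frac{3N}{16\pi}\Big[(1-\cos\theta)^2H_+^2+(1+\cos\theta)^2H_-^2+2\sin^2\theta\,\big(H_0^2-H_+H_-\cos2\chi\big)\Big].\tag{9}
$$

Integrating Eq. (9) over both angles against the following weights gives

$$
\begin{aligned}
2-5\cos^2\theta&\;\to\;NH_0^2,\\
2\cos2\chi&\;\to\;-NH_+H_-,\\
\tfrac12(5\cos^2\theta-1)\mp\cos\theta&\;\to\;NH_\pm^2 .
\end{aligned}\tag{10}
$$

The sum of the first two weights projects onto $H_0^2-H_+H_-$. Substituting $H_s^2=H_0^2-H_+H_-+\delta$ in Eq. (3) yields the main result,

$$
\boxed{\;\Gamma_\tau=\int W\,d\Gamma_\ell+\int_{m_\tau^2}^{q^2_{\max}}dq^2\,N\,\frac{3x}{2}(1-x)^2\,\delta\;}\tag{11}
$$

with

$$
\boxed{\;W=(1-x)^2\Big[1+\frac x2\big(7-15\cos^2\theta+6\cos2\chi\big)\Big]\;}\tag{12}
$$

for $q^2>m_\tau^2$, and $W=0$ otherwise. Equation (11) is an identity, and form factors need to be calculated only for its last term. Only the total rate is required on the $\tau$ side.

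The weight does not contain $m_V$. For a broad $\rho$, the derivation applies to the $P$-wave amplitudes at each $\pi\pi$ mass, with products $H_iH_j$ replaced by ${\rm Re}\,H_iH_j^*$. The result can be integrated over any mass window common to both lepton flavours. Line-shape assumptions then affect only the remainder.

The statistical cost of the weight is modest. Equation (12) implies $-0.66\le W\le1.48$, and hence $W^2\le0.82\,W+0.98$. For $\langle W\rangle\simeq0.53$, a background-free sample of $n$ events determines $\int W\,d\Gamma_\ell$ with a relative error below $2.3/\sqrt n$.

## 3. Predicting $R^*_\rho$ and $R^*_\omega$

### 3.1 SM Prediction

We define

$$
R^*_V=\frac{\Gamma_\tau}{\int W\,d\Gamma_\ell}=1+\Delta_V,\tag{13}
$$

where $\Delta_V$ is the second term of Eq. (11) divided by the first. Equivalently, $R_V=\langle W\rangle_\ell\,(1+\Delta_V)$.

To evaluate $\Delta_V$ we use the narrow-width parametrization of Refs. [2,3],

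$$
F(q^2)=\frac{\sum_{k=0}^2\alpha_k\,[z(q^2)-z(0)]^k}{1-q^2/m_R^2},\qquad
z=\frac{\sqrt{t_+-q^2}-\sqrt{t_+-t_0}}{\sqrt{t_+-q^2}+\sqrt{t_+-t_0}} .
$$

Here $t_+=(m_B+m_V)^2$ and $t_0=(m_B+m_V)(\sqrt{m_B}-\sqrt{m_V})^2$. The pole masses are $m_R=5.279$, $5.325$ and $5.724$ GeV for $A_0$, $V$ and $A_{1,12}$, respectively. We take $m_B=5.279$ GeV, $m_\rho=0.775$ GeV, $m_\omega=0.783$ GeV and $m_\tau^2=3.157$ GeV$^2$.

Equation (5) relies on two exact constraints, the second being the endpoint relation $H_0=f$ [14]:

$$
\frac{A_0(0)}{A_{12}(0)}=\frac{A_1(q^2_{\max})}{A_{12}(q^2_{\max})}=\frac{8m_Bm_V}{m_B^2-m_V^2}.\tag{14}
$$

The published fits impose only the first. We impose both by solving for $\alpha_0^{A_0}$ and $\alpha_0^{A_{12}}$. This moves $\alpha_0^{A_{12}}$ by less than a third of its uncertainty. The inputs are listed in Table 1.

**Table 1.** Coefficients $(\alpha_0,\alpha_1,\alpha_2)$ from Tables I and IV of Ref. [2]. Starred entries follow from Eq. (14). The published values of $\alpha_0^{A_{12}}$ are 0.30, 0.29, 0.27 and 0.25.

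| | $V$ | $A_1$ | $A_{12}$ | $A_0$ |
|---|---|---|---|---|
| $\rho$, LCSR | 0.33, −0.86, 1.80 | 0.26, 0.39, 0.16 | 0.2908\*, 0.76, 0.46 | 0.3491\*, −0.83, 1.33 |
| $\rho$, fit | 0.33, −0.87, 1.88 | 0.26, 0.38, 0.16 | 0.2881\*, 0.72, 0.37 | 0.3458\*, −0.86, 1.43 |
| $\omega$, LCSR | 0.30, −0.83, 1.72 | 0.24, 0.34, 0.09 | 0.2652\*, 0.66, 0.28 | 0.3218\*, −0.83, 1.42 |
| $\omega$, fit | 0.31, −0.89, 1.81 | 0.24, 0.30, 0.00 | 0.2573\*, 0.54, −0.03 | 0.3121\*, −0.94, 1.78 |

The integrands vanish at both limits, and we evaluate them by hand with the five-point Gauss–Chebyshev rule of the second kind. The nodes are

$$
q_n^2=\tfrac12(q^2_{\max}+m_\tau^2)-\tfrac12(q^2_{\max}-m_\tau^2)\cos\frac{n\pi}{6},\qquad n=1,\dots,5 .
$$

Up to a common factor, $\Gamma_\tau$ is the sum of the square bracket in Eq. (3) with weights $u_n=\sin(n\pi/6)\,q^2\sqrt\lambda\,(1-x)^2$. Table 2 lists all terms.

**Table 2.** Quadrature nodes for the fitted coefficients, in GeV units.

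| | $q^2$ | $u_n$ | $H_+^2+H_-^2$ | $H_+H_-$ | $H_0^2$ | $H_s^2$ | $\delta$ |
|---|---|---|---|---|---|---|---|
| $\rho$ | 4.30 | 3.48 | 11.04 | 0.47 | 23.36 | 23.48 | 0.59 |
| | 7.44 | 41.35 | 12.59 | 0.72 | 14.90 | 14.94 | 0.75 |
| | 11.72 | 91.44 | 15.28 | 1.36 | 10.96 | 10.58 | 0.98 |
| | 16.00 | 83.98 | 18.40 | 3.02 | 9.49 | 7.56 | 1.09 |
| | 19.14 | 29.91 | 19.38 | 6.51 | 9.14 | 3.27 | 0.63 |
| $\omega$ | 4.30 | 3.45 | 9.68 | 0.35 | 19.50 | 19.74 | 0.59 |
| | 7.42 | 41.10 | 11.13 | 0.56 | 12.68 | 12.89 | 0.77 |
| | 11.69 | 91.01 | 13.63 | 1.12 | 9.55 | 9.47 | 1.05 |
| | 15.95 | 83.68 | 16.51 | 2.62 | 8.43 | 7.05 | 1.23 |
| | 19.07 | 29.85 | 17.35 | 5.77 | 8.17 | 3.13 | 0.73 |

For the $\rho$, the sums for the total rate, the $H_s^2$ term and the remainder are 8846, 1086 and 90. For the $\omega$ they are 7798, 961 and 97. The scalar term is thus a fraction $f_s=12.3\%$ of the rate in both channels, while

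$$
\Delta_\rho=1.03\%,\qquad \Delta_\omega=1.26\% .\tag{15}
$$

The part of the rate that theory must supply is reduced by factors of 12 and 10.

We have made three checks.

- The same sums give the $\tau$ polarization and longitudinal fraction $(P_\tau,F_{L,\tau})=(-0.549,0.481)$ for the $\rho$ and $(-0.549,0.476)$ for the $\omega$. Ref. [2] finds $(-0.552(20),0.482(52))$ and $(-0.554(28),0.465(65))$.
- The LCSR coefficients without the data fit give $\Delta_\rho=1.02\%$ and $\Delta_\omega=1.28\%$.
- Dropping the endpoint constraint gives 0.5%, 0.9%, 1.0% and 1.7% for the four rows of Table 1. These values are also sensitive to the two-digit rounding of the inputs.

We assign a 50% uncertainty to $\Delta_V$. This matches the spread in the last check. It is also the uncertainty that Ref. [3] gives to its least controlled, twist-4, terms. The results are compared with earlier ratios in Table 3.

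**Table 3.** SM predictions and relative theory errors. The first two rows are from Ref. [1]; Ref. [2] finds errors that are equal or slightly larger. The third row is our evaluation of the ratio of Ref. [5].

| Ratio | $\rho$ | Error | $\omega$ | Error |
|---|---|---|---|---|
| $R_V$ | $0.535\pm0.008$ | 1.5% | $0.546\pm0.015$ | 2.7% |
| $\hat R_V$ | $0.606\pm0.006$ | 1.0% | $0.612\pm0.011$ | 1.8% |
| $R_V^{\rm opt}$ | $1.14$ | ≈1.3% | $1.14$ | ≈1.8% |
| $R^*_V$ | $\mathbf{1.010\pm0.005}$ | **0.5%** | $\mathbf{1.013\pm0.006}$ | **0.6%** |

For the third row we used $R_V^{\rm opt}=1/(1-f_s)$ and $1-P_\tau=2(1-f_s)/(1+\langle x\rangle/2)$, where the average is over the negative-helicity $\tau$ spectrum. The error follows from the published error on $P_\tau$, neglecting variations of $\langle x\rangle$. It corresponds to 9% and 13% on $f_s$, close to the 11% and 14% errors on $F_{L,\tau}$. This suggests that $R_V^{\rm opt}$ is limited by the longitudinal fraction, which $R^*_V$ takes from data.

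**Status of the uncertainty.** The 50% is an assignment. It is neither a bound nor a propagation of the LCSR covariance matrix. The ratio $R^*_V$ remains more precise than $\hat R_V$ as long as the remainder is known to better than about 100% for the $\rho$ and 140% for the $\omega$.

All entries of Table 3 also rely on the LCSR method. Leading-power factorization [10] instead gives

$$
\frac{H_s}{H_0}=1+\frac{\alpha_sC_F}{4\pi}\Big[2+\frac{4E}{m_B-2E}\ln\frac{2E}{m_B}+\frac{q^2}{4E^2}\frac{\Delta F_\parallel}{A_0}\Big],
$$

where $\Delta F_\parallel$ is the hard-spectator parameter. With $\Delta F_\parallel\simeq1.5$ and $\alpha_s\simeq0.35$, this gives $\delta/H_s^2\simeq0.2$ at the central node, about twice the LCSR value. There $E$ is only 1.6 GeV, so power corrections can be large. A change of $H_s$ at fixed $H_{\pm,0}$ shifts all four ratios by the same relative amount. This method dependence is therefore common to them, and none of the quoted errors includes it.

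**Cross-check in $B\to D^*$.** Here Eq. (8) controls the remainder. In terms of the form factor ratios of Ref. [12], to first order

$$
\kappa=\frac{R_2+R_3}{2}-R_1-\frac{R_2-R_3}{2r},\qquad r=\frac{m_{D^*}}{m_B}.
$$

Their Eqs. (26) and (28) give $\kappa(1)\simeq0.02-1.74\,\hat\chi_2(1)$, with $\eta$ cancelling to within rounding. For $\hat\chi_2=-0.06$ [12] and constant $\kappa$, the ratio $\delta/H_s^2$ lies between 1.5% and 5.0% over the physical range.

The scalar term is 10% of this rate [5]. Hence $\Delta_{D^*}$ lies between 0.15% and 0.5% at first order in HQET, compared with $R^{\rm opt}_{D^*}-1=0.11(2)$ [5].

### 3.2 New Physics Contribution to $R^*_\rho$ and $R^*_\omega$

We take the light leptons to be described by the SM and the neutrinos to be left-handed. In the operator basis of Ref. [15], define

$$
g_L=1+C_{V_L},\qquad g_R=C_{V_R},\qquad g_A=g_L-g_R,\qquad g_P=C_{S_R}-C_{S_L}.
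$$

Equation (3.5) of that reference can then be written as

$$
\begin{aligned}
\frac{d\Gamma_\tau}{dq^2}=N(1-x)^2\Big\{&\Big(1+\frac x2\Big)\Big[(|g_L|^2+|g_R|^2)(H_+^2+H_-^2)-4\,{\rm Re}(g_Lg_R^*)H_+H_-+|g_A|^2H_0^2\Big]\\
&+\frac{3x}{2}\Big|g_A+\frac{g_P\,q^2}{m_\tau(m_b+m_u)}\Big|^2\big(H_0^2-H_+H_-+\delta\big)+\mathcal T\Big\},
\end{aligned}\tag{16}
$$

where $\mathcal T$ collects the tensor terms.

For $C_T=0$, every hadronic quantity in Eq. (16) except $\delta$ is one of the moments in Eq. (10). The sum rule therefore holds for arbitrary complex vector and scalar couplings, with the weight read off from Eq. (16). From Table 2, the remainder is about 10% of the terms containing $g_P$ for the $\rho$. The other 90% of these terms is measured.

For the tensor operator we add the static-quark relations of Isgur and Wise [16], valid up to $O(\alpha_s,\Lambda/m_b)$. In the $B$ rest frame $\gamma^0b=b$, so the components $\sigma^{0i}$ of the tensor current reduce to spatial vector and axial currents.

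Let $y$ be the rapidity of the lepton pair in that frame, with $\sinh y=\sqrt\lambda/(2m_B\sqrt{q^2})$. The boost to the dilepton frame multiplies the transverse tensor amplitudes by $e^{\pm y}$ and leaves the longitudinal one unchanged. In the conventions of Ref. [15], whose $H_{V_0}$ equals $-H_0$,

$$
H_{T_+}=e^yH_-,\qquad H_{T_-}=-e^{-y}H_+,\qquad H_{T_0}=-H_z,\qquad H_z=H_0\cosh y-H_s\sinh y .
$$

It follows that

$$
\begin{aligned}
\mathcal T={}&8|C_T|^2(1+2x)\big(e^{2y}H_-^2+e^{-2y}H_+^2+H_z^2\big)\\
&-12\sqrt x\,{\rm Re}(g_LC_T^*)\big(H_0H_z+2H_+H_-\cosh y\big)\\
&+12\sqrt x\,{\rm Re}(g_RC_T^*)\big(H_0H_z+e^yH_-^2+e^{-y}H_+^2\big).
\end{aligned}\tag{17}
$$

The only new product is $H_0H_s=[H_0^2(H_0^2-H_+H_-+\delta)]^{1/2}$. Its sign is positive by Eq. (14), provided neither amplitude changes sign in the physical region. Up to $\delta$ and the static-quark corrections, the $q^2$-dependent moments in Eq. (10) thus determine the rate for all five operators.

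## 4. Summary and Outlook

The relation $H_s^2\simeq H_0^2-H_+H_-$ turns the semitauonic rate into a light-lepton average with the universal weight of Eq. (12). Its violation is given exactly by Eq. (5). It vanishes in the large-energy and heavy-quark limits, and for a heavy daughter quark its only first-order power correction is $\hat\chi_2$.

For $\rho$ and $\omega$ final states, the calculated part of the rate drops from 12% to about 1%. With a 50% uncertainty assigned to that part, the theory error of the universality test is 0.5% and 0.6%. The best previous values are 1.0% and 1.8% for $\hat R_V$, and 1.5% and 2.7% for $R_V$.

We have not obtained new values of $R_\rho$ and $R_\omega$ themselves. They follow from $R_V=\langle W\rangle_\ell\,R^*_V$ once the $\cos^2\theta$ and $\cos2\chi$ moments of the light-lepton decays are measured, and they will carry the experimental error of that measurement. A dedicated lattice or sum-rule calculation of $\delta(q^2)$ would replace the assigned uncertainty with a computed one. At this precision QED corrections will also be needed.
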